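\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf{Remark}}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\cg}{{\mathfrak{g}}}
\newcommand{\ct}{{\mathfrak{t}}}
\newcommand{\CB}{{\mathcal{B}}}
\newcommand{\CE}{{\mathcal{E}}}
\newcommand{\CF}{{\mathcal{F}}}
\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\CM}{{\mathcal{M}}}
\newcommand{\CN}{{\mathcal{N}}}
\newcommand{\extd}{{\rm d}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\tens}{\otimes}
\newcommand{\ap}{{\alpha'}}

\begin{document}

\title[Non-abelian Born-Infeld equations from a codifferential]{Reconstruction of the non-abelian Born-Infeld equations from a codifferential}
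\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We construct, to all orders in $\ap$ and in the number of fields, local gauge-invariant corrections to the Yang-Mills equations whose tree amplitudes are the gluon disc amplitudes of the open superstring. The equations have the form $\extd\Psi=\Psi^2+\sum_{n\ge3}\tilde m_n(\Psi,\dots,\Psi)$ in an extension of the exterior algebra of flat space. Their vertices come from the failure of a codifferential $\delta$ to be a derivation, integrated over configurations of points on an interval, together with a rational recursion that compensates for $\delta^2\ne0$.

We then show that a local change of variables turns these equations into the Euler-Lagrange equations of a single-trace Lagrangian in the curvature and its covariant derivatives. Its coefficients at order $\ap^k$ are rational combinations of multiple zeta values of weight $k$.
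\end{abstract}
\maketitle

\section{Introduction}

The massless vector field of the open superstring obeys the Yang-Mills equations with corrections in powers of $\ap$. For an abelian field of constant curvature the corrections sum to Born-Infeld theory \cite{FT}. To find them for a matrix-valued field, where derivatives of the curvature cannot be separated from commutators, is the long-standing non-abelian Born-Infeld problem. The symmetrised trace of \cite{Tse} gives only part of the answer \cite{HT}. The bosonic action is known through order $\ap^4$ \cite{KS}, and to all orders in $\ap$ for terms with at most five field strengths \cite{BM}. String field theory defines the full series implicitly, by integrating out all massive fields \cite{Sen}, and an all-order supersymmetric completion of the first correction, not identified with the string, is studied in \cite{CLWY}. The tree amplitudes, by contrast, are known for any number of gluons \cite{MSS}. As far as we know, no local gauge-invariant field equations have been written down to all orders and shown to have these amplitudes. We do this here.

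The idea comes from Majid's approach to Riemannian geometry \cite{Ma}. Its basic object is the Leibnizator $L_\delta$, the failure of the codifferential $\delta$ to be a derivation. If $\Delta=\extd\delta+\delta\extd$ then
\begin{equation}\label{majid} L_\Delta(a,b)=\extd L_\delta(a,b)+L_\delta(\extd a,b)+(-1)^{|a|}L_\delta(a,\extd b),\end{equation}
and Majid reads this as a cocycle condition, which allows the product of a differential graded algebra (DGA) to be deformed by $\theta'L_\delta$ for a new closed 1-form $\theta'$. We place the factors of a product at points $z_i$ of an interval and use one such 1-form, $\ap\,\extd\log(z_j-z_i)$, for each pair. In flat space $L_\Delta$ is the Mandelstam variable $s_{ij}$, and (\ref{majid}) then asks for the Koba-Nielsen factor $\prod(z_j-z_i)^{\ap s_{ij}}$. Integrating over the points and subtracting poles leads to the field equation
\[ \extd\Psi=\Psi^2+\tilde m_3(\Psi,\Psi,\Psi)+\tilde m_4(\Psi,\Psi,\Psi,\Psi)+\cdots\tag{$*$}\]
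for a matrix-valued 1-form $\Psi$ in a DGA $\Omega$ for which $\extd\Psi=\Psi^2$ is the Yang-Mills equation. Our results hold in any dimension $D\ge3$ and are as follows.

1) The vertices in $(*)$ are local and Poincar\'e covariant at each order in $\ap$. They form an $A_\infty$-structure, so that $(*)$ is gauge invariant (Theorem~\ref{vertices} and Proposition~\ref{lift}).

2) The tree amplitudes of $(*)$ are those of the open superstring, for every number of gluons and to every order in $\ap$ (Theorem~\ref{amplitudes}).

3) After a local change of variables, $(*)$ is the Euler-Lagrange equation of an action $\int\tr(-{1\over4}F^2+\sum_{k\ge2}\ap^kL_k)$ with the same amplitudes. Here $L_k$ is a polynomial in covariant derivatives of $F$ whose coefficients are rational combinations of multiple zeta values of weight $k$ (Theorem~\ref{action}).

We treat only the gluon sector, as a formal series in $\ap$, and by superstring amplitudes we mean the formula (\ref{mss}) of \cite{MSS}. The vertices $m_n$ for a strict codifferential have a closed formula. The passage from these to the $\tilde m_n$, and then to the $L_k$, is by recursions that use only linear algebra over $\Q$. We do not have a closed formula for $L_k$.

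In Section~2 we construct the codifferential on $\Omega$ from a cobracket on the Yang-Mills Lie algebra of \cite{CDV,MS}. It squares to zero up to a third order homotopy, in the manner of \cite{Kra}. That Yang-Mills theory should have a homotopy BV operator with $[\extd,\delta]=\Box$ is Reiterer's idea \cite{Rei}, which he carried out in four dimensions; see also \cite{BCDH,BCHK}. We need only the explicit version proved below.

Section~3 constructs the vertices and does not depend on Yang-Mills theory. The closest earlier work is that of Mafra and Schlotterer \cite{MaSch}, who proposed a scalar field equation, with regularised disc integrals as vertices, that generates the $\ap$-expansion of those integrals, and that of Alm \cite{Alm}, who found an $A_\infty$-structure with multiple zeta value coefficients on any BV algebra, which is the setting $\Box=0$. The poles of disc integrals are analysed in \cite{BD}. The identities for Lie polynomials that we use go back in essence to \cite{SV,MSS,FMM}, and we include proofs. Section~4 combines the two constructions. Its method for recognising Lagrangian deformations follows Movshev and Schwarz \cite{MS2}.

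\subsection{Preliminaries} Commutators are graded. For an operator $B$ with $B1=0$ on a graded-commutative algebra, the Leibnizator is
\[ L_B(a,b)=B(ab)-(Ba)b-(-1)^{|B||a|}aBb.\]
One says that $B$ has order at most $k$ if its $(k+1)$-fold commutators with multiplication operators vanish. Its $k$-fold commutators then define its symbol, a graded-symmetric $k$-linear map which is a derivation in each argument. For $k=2$ this is $L_B$. The symbol of a commutator is the Nijenhuis-Richardson bracket of the symbols, which we also denote $[\ ,\ ]$.

Let $M=\R^D$, $D\ge3$, with a constant metric $\eta={\rm diag}(\pm1)$ that raises and lowers Greek indices, and let $\Box=\partial^\mu\partial_\mu$. The Yang-Mills Lie algebra $\cg$ has generators $x_\mu$ of weight 1 and relations
\[ [x^\mu,F_{\mu\nu}]=0,\qquad F_{\mu\nu}=[x_\mu,x_\nu].\]
We put $\ct=[\cg,\cg]$ and $V=\cg/\ct$. A {\em covariant polynomial} is a noncommutative polynomial in the covariant derivatives of the curvature, and $U\ct$ is the algebra of these modulo the Yang-Mills equations. Section~4 uses three known facts.

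(Y1) \cite{CDV} For a $\cg$-module $N$, consider the complex $N\to N^D\to N^D\to N$ whose maps are $u\mapsto(x_\mu u)$, the linearisation of the relations, and $(j_\mu)\mapsto x^\mu j_\mu$. In position $p$ it computes both $H^p(\cg,N)$ and $H_{3-p}(\cg,N)$, and there is no (co)homology above degree 3. A 2-cocycle $\gamma$ corresponds to the current
\begin{equation}\label{current} j_\nu(\gamma)=\gamma(x^\mu,F_{\mu\nu})+x^\mu\gamma(x_\mu,x_\nu),\end{equation}
and a current $j$ corresponds to the 1-cycle $x^\mu\tens j_\mu$.

(Y2) \cite{MS,HS} The Lie algebra $\ct$ is free.

(Y3) \cite{HS} The centre of $U\cg$ consists of the scalars, and every derivation of $U\cg$ of positive weight is inner.

We write $[n]=\{1,\dots,n\}$ and call an interval $R\subset[n]$ with $1<|R|<n$ a {\em channel}. Given $s_{ij}=s_{ji}$, we set $s_P=\sum_{i<j\in P}s_{ij}$ for any subset $P$.

Tree amplitudes are defined by the recursion of \cite{BG}, which we phrase as follows. Take plane waves $e_i\exp(k_i\cdot x)$, $i\in[n]$, with complex $k_i,e_i$ and $k_i^2=k_i\cdot e_i=0$, and put $s_{ij}=2k_i\cdot k_j$. Assume that
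\begin{equation}\label{kin} s_{[n]}=0,\qquad s_P\ne0\ \hbox{ for all subsets with }1<|P|<n.\end{equation}
Label the $(i,j+1)$ entry of a strictly upper triangular matrix of size $n+1$ by the interval $P=\{i,\dots,j\}$. A {\em triangular field} is such a matrix whose entry $P$ is a plane wave of momentum $\sum_{i\in P}k_i$, with the given waves in the entries $\{i\}$. The field equation of a single-trace action can be solved recursively in every entry except the corner $[n]$. The corner entry of the equation, contracted with a vector $e_{n+1}$ orthogonal to $\sum k_i$, is the colour-ordered amplitude $\CM(1,\dots,n+1)$. By \cite{MSS}, the gluon disc amplitudes of the superstring are
\begin{equation}\label{mss} \CM(1,\dots,n+1)=\sum_\sigma F^\sigma\CM_{YM}(1,\sigma2,\dots,\sigma(n-1),n,n+1),\end{equation}
\[ F^\sigma=\ap^{n-2}\int\prod_{i<j}(z_j-z_i)^{\ap s_{ij}}\prod_{k=2}^{n-1}\sum_{j<k}{s_{\sigma j,\sigma k}\over z_{\sigma k}-z_{\sigma j}}\ \extd z.\]
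Here $\sigma$ runs over permutations fixing $1$ and $n$. Integrals of this kind are always over $0=z_1<z_2<\cdots<z_n=1$, with $\extd z=\extd z_2\cdots\extd z_{n-1}$. The sign of $\ap$ is that for mostly minus signature. Let $Z_k$ be the $\Q$-span of the multiple zeta values of weight $k$, so that $Z_0=\Q$, $Z_1=0$ and $Z_kZ_l\subseteq Z_{k+l}$. By \cite{Ter}, see also \cite{BSST}, $F^\sigma$ is a power series in $\ap$ whose $k$th coefficient is a polynomial of degree $k$ in the $s_{ij}$ with coefficients in $Z_k$.

\section{A codifferential for the Yang-Mills equations}

We first work on the chains $\Lambda\cg$ and then transpose.

\subsection{The cobracket}

Let $\epsilon_u$ be left multiplication by $u\in\Lambda\cg$. Let $\beta$ be the Chevalley-Eilenberg boundary, so that $\beta1=0$, $\beta^2=0$ and $[\beta,\epsilon_y]=-\ad_y$ for $y\in\cg$. Let $\tau_\mu$ be the odd derivation with $\tau_\mu x_\nu=\eta_{\mu\nu}$ and $\tau_\mu\ct=0$, and write $\ad_\mu=\ad_{x_\mu}$. Since $\tau_\mu$ kills brackets, $[\beta,\tau_\mu]=0$.

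\begin{lemma}\label{cobracket} There is a unique $q:\cg\to\Lambda^2\cg$ with
\[ qx_\nu=x^\mu\wedge F_{\mu\nu},\qquad q[y,w]=\ad_yqw-\ad_wqy.\]
Extend it to an odd derivation of $\Lambda\cg$ and let $\Phi={1\over2}x^\mu\wedge x^\nu\wedge F_{\mu\nu}$. Then
\[ q\Phi=0,\qquad\beta\Phi=0,\qquad\tau_\nu\Phi=-qx_\nu.\]
\end{lemma}
\proof The formulae define a cocycle on the free Lie algebra with values in $\Lambda^2\cg$, and we need it to vanish on the relations. The Bianchi identity gives
\[ qF_{\nu\rho}=x^\mu\wedge\ad_\mu F_{\nu\rho}+2F_\nu{}^\mu\wedge F_{\mu\rho}.\]
Using $\ad^\nu F_{\nu\rho}=0$ in $\cg$ and the antisymmetry of $F$, we obtain
\[ \ad^\nu qF_{\nu\rho}=F^{\nu\mu}\wedge\ad_\nu F_{\mu\rho}+x_\mu\wedge[F^{\nu\mu},F_{\nu\rho}]=\ad_{F_{\nu\rho}}qx^\nu,\]
which says that $q[x^\nu,F_{\nu\rho}]=0$. Next,
\[ 2q\Phi=2x^\rho\wedge F_\rho{}^\mu\wedge x^\nu\wedge F_{\mu\nu}+x^\mu\wedge x^\nu\wedge x^\rho\wedge\ad_\rho F_{\mu\nu}+2x^\mu\wedge x^\nu\wedge F_\mu{}^\rho\wedge F_{\rho\nu}.\]
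The outer terms cancel and the middle one vanishes by the Bianchi identity. Finally, $2\beta\Phi=-F^{\mu\nu}\wedge F_{\mu\nu}-2x^\nu\wedge\ad^\mu F_{\mu\nu}=0$ and $\tau_\nu\Phi=x^\mu\wedge F_{\nu\mu}$. \endproof

\begin{lemma}\label{chains} On $\Lambda\cg$ we have $[\beta,q]=0$, $[\tau_\mu,q]=\ad_\mu$ and $q^2+[\beta,\epsilon_\Phi]=0$.
\end{lemma}
\proof If a derivation of $\Lambda\cg$ commutes with $\beta$ and kills $y,w\in\cg$, then it kills $[y,w]=-\beta(y\wedge w)$. Hence such a derivation is zero once it kills the $x_\nu$. We use this three times.

For $u\in\Lambda^p\cg$, let $X_u$ be the derivation with $X_uy=-(-1)^p\ad_yu$ for $y\in\cg$. Then $[\beta,\epsilon_u]=\epsilon_{\beta u}+X_u$, because the two sides agree on 1 and have the same commutator with each $\epsilon_y$. The cocycle condition says that $[q,\ad_y]=X_{qy}$, so
\[ [[\beta,q],\epsilon_y]=[\beta,\epsilon_{qy}]-[q,\ad_y]=\epsilon_{\beta qy}.\]
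Thus $[\beta,q]$ is a derivation. It commutes with $\beta$ and sends $x_\nu$ to $-[x^\mu,F_{\mu\nu}]=0$, so it vanishes. It follows that the derivations $[\tau_\mu,q]-\ad_\mu$ and $q^2+[\beta,\epsilon_\Phi]=q^2+X_\Phi$ commute with $\beta$. The first kills $x_\nu$ by inspection. The second does so because $q^2x_\nu=-q\tau_\nu\Phi=-\ad_\nu\Phi$ by Lemma~\ref{cobracket}. \endproof

\subsection{The extended exterior algebra}

Let $\Omega^p=\Hom(\Lambda^p\cg,C^\infty(M))$ with the wedge product. The ordinary forms on $M$ are those that factor through $\Lambda V$. Writing $B^t$ for precomposition with $B$, we define
\[ \extd=\beta^t+\tau_\mu^t\partial^\mu,\qquad\delta=q^t+\epsilon_{x_\mu}^t\partial^\mu,\qquad\delta'=\epsilon_\Phi^t.\]
On ordinary forms, $\extd$ and $\delta$ are the exterior derivative and the codifferential.

\begin{proposition}\label{codiff} The operators $\extd,\delta,\delta'$ have degrees $1,-1,-3$ and orders at most $1,2,3$, and
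\[ \extd^2=0,\quad[\extd,\delta]=\Box,\quad\delta^2+[\extd,\delta']=0,\quad[\delta,\delta']=0,\quad\delta'^2=0.\]
Matrix-valued solutions $\Psi\in\Omega^1$ of $\extd\Psi=\Psi^2$ correspond bijectively to solutions $A_\mu=-\Psi(x_\mu)$ of the Yang-Mills equations.
\end{proposition}
\proof The operator $\beta^t$ is a derivation, $\tau_\mu^t$ is multiplication by a 1-form and $\epsilon_y^t$ is an interior product. Each term of $q^t$ contains two interior products, and each term of $\delta'$ contains three. This gives the orders. The identities follow from Lemmas~\ref{cobracket} and~\ref{chains} on collecting powers of $\partial$. In particular, the coefficient of $\partial^\mu$ in the second is the transpose of $[\beta,\epsilon_{x_\mu}]+[\tau_\mu,q]=0$, and in the third it is the transpose of multiplication by $qx_\mu+\tau_\mu\Phi=0$.

Put $\partial_y=(\tau^\mu y)\partial_\mu$ for $y\in\cg$. Then $\extd\Psi=\Psi^2$ says that $y\mapsto\partial_y-\Psi(y)$ is a Lie algebra map. Such a map is the same as a family $\partial_\mu+A_\mu$ obeying the relations of $\cg$. \endproof

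For $a,b\in\Omega^1$ and $y\in\cg$ the Leibnizator is explicitly
\begin{equation}\label{bracket} L_\delta(a,b)(y)=a(x^\mu)\partial_\mu b(y)-b(x^\mu)\partial_\mu a(y)+(ab)(qy).\end{equation}

\section{Deformation of a DGA by its codifferential}

The vertices will be universal expressions in the product, the symbols of $\delta$ and $\delta'$, and derivatives. We construct them first as if $\delta'$ were zero and then correct for it.

\subsection{Universal expressions}

Take letters $a_i$ of degree 1 and graded-symmetric brackets $\ell_k$, $k\ge2$, of arity $k$ and degree $3-2k$. For a finite set $P$, let $\tilde\CF(P)$ consist of the linear combinations of graded-commutative products of iterated brackets in which each $a_i$, $i\in P$, occurs once. The coefficients are rational polynomials in independent variables $s_{ij}$, $i\ne j\in P$.

We extend the brackets to products as derivations in each argument. An expression in a set of letters $R$ can then be substituted for a letter $a_*$, with $s_{*j}$ replaced by $\sum_{i\in R}s_{ij}$. This makes $\tilde\CF$ an operad. For $X,Y$ in disjoint sets of letters $P,R$, put $\varpi(X,Y)=\sum_{i\in P,j\in R}s_{ij}XY$. We define $\extd$ to be a derivation of the product, zero on the letters, with
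\begin{equation}\label{univd} [\extd,\ell]=\varpi-{\textstyle{1\over2}}[\ell,\ell],\qquad\ell=\sum_{k\ge2}\ell_k.\end{equation}
This is consistent because the right hand side is a derivation in each argument. It preserves the weight in which $s_{ij}$ counts as 2 and $\ell_k$ as $2k-2$. We give $\ap$ weight $-2$.

Let $\CF$ be the quotient of $\tilde\CF$ in which $\ell_k=0$ for $k\ge3$ and $[\ell_2,\ell_2]=0$. Then $\CF(P)$ is the multilinear part of the exterior algebra of the free Lie algebra $\CL$ on the letters, with polynomial coefficients and with $[X,Y]=\ell_2(X,Y)$. We write $\CL(P)$ for its part of degree 1. For Lie polynomials $X,Y$, equation (\ref{univd}) becomes Majid's identity (\ref{majid}) in the form
\begin{equation}\label{dbracket} \extd[X,Y]=\varpi(X,Y)+\ad_X\extd Y-\ad_Y\extd X.\end{equation}
On $\CF$ we let $\delta$ be the Chevalley-Eilenberg boundary of $\CL$, with the sign for which $L_\delta=\ell_2$.

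\begin{lemma}\label{universal} (1) $\extd^2=0$ on $\tilde\CF$. This operad acts on $\Omega$ compatibly with $\extd$ if $\ell_2,\ell_3$ are the symbols of $\delta,\delta'$, the higher $\ell_k$ are zero, and $s_{ij}$ is $2\partial^\mu\tens\partial_\mu$ applied to the $i$th and $j$th inputs.

(2) The kernel $\CN(P)$ of $\tilde\CF(P)\to\CF(P)$ has a $\Q[s]$-linear weight-preserving contraction $\kappa$, meaning that $[\extd,\kappa]=1$.

(3) $[\extd,\delta]=s_P$ on $\CF(P)$.
\end{lemma}
\proof (1) On even inputs $u_0,\dots,u_k$, both composites in $[\varpi,\ell_k]$ equal
\[ \sum_{i\ne j}s_{ij}u_i\ell_k(u_0,\dots,\widehat{u_i},\dots,u_k),\]
by the Leibniz rule. Hence $[\varpi,\ell]=0$, and $\extd^2=0$ follows from (\ref{univd}) and the Jacobi identity. On $\Omega$ the symbol of $\Box$ is $\varpi$, so taking symbols in Proposition~\ref{codiff} gives (\ref{univd}).

(2) Write $\extd=\extd_0+\extd_1$, where $\extd_1$ comes from $\varpi$. With $\extd_0$, the iterated brackets form the $L_\infty$ operad, which resolves the Lie operad \cite{GK}. By the K\"unneth formula, $(\CN(P),\extd_0)$ has a weight-preserving contraction $\kappa_0$ with constant rational coefficients. The operator $[\extd_1,\kappa_0]$ lowers the weight carried by brackets, so it is nilpotent. Hence $[\extd,\kappa_0]=1+[\extd_1,\kappa_0]$ is invertible. It commutes with $\extd$, and we take $\kappa=\kappa_0[\extd,\kappa_0]^{-1}$.

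(3) Both sides have Leibnizator $\varpi$, so their difference is a derivation of the product. It commutes with $\delta$, so it is also a derivation of the bracket, and it kills the letters. \endproof

Elements $m_n\in\tilde\CF([n])$ of degree 2, $n\ge2$, form an {\em $A_\infty$-structure} if the expressions
\begin{equation}\label{stasheff} \Sigma_n=\extd m_n+\sum_{{\rm channels}\ R}m_{n-|R|+1}(a_1,\dots,m_{|R|}(a_R),\dots,a_n)\end{equation}
vanish. To insert an element of degree 2 in place of a letter means to apply the odd derivation that sends the letter to it, and this supplies the usual signs. The same definition applies to $\CF$ and to larger rings of coefficients.

Given any $m_n$ of degree 2, and elements $\Psi_P$ of degree 1 labelled by intervals, put
\[ m(\Psi)_P=\sum_{k\ge2}\ \sum_{P=P_1\cdots P_k}m_k(\Psi_{P_1},\dots,\Psi_{P_k}),\]
where $P$ is cut into consecutive intervals. If $\extd\Psi_P=m(\Psi)_P$ for all $P\subsetneq[n]$, the Leibniz rule gives
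\begin{equation}\label{bianchi} \extd\, m(\Psi)_{[n]}=\sum_{k\ge2}\ \sum_{[n]=P_1\cdots P_k}\Sigma_k(\Psi_{P_1},\dots,\Psi_{P_k}).\end{equation}

\subsection{Correlators}

We regard Lie polynomials as elements of the tensor algebra. For $|P|=p$ and distinct $i,j\in P$, define
\[ J_P=\sum_{(i_1,\dots,i_p)}{a_{i_1}\tens\cdots\tens a_{i_p}\over(z_{i_2}-z_{i_1})\cdots(z_{i_p}-z_{i_{p-1}})},\qquad K^{ij}_P=\sum_{\substack{P=P'\sqcup P''\\ i\in P',\ j\in P''}}J_{P'}J_{P''},\]
where the first sum is over all orderings of $P$. For $p\ge2$, $J_P$ vanishes as $z_l\to\infty$ and has only simple poles in $z_l$. These come from orderings in which $l$ is next to the relevant index, so partial fractions give
\begin{equation}\label{ward} J_P=\sum_{r\in P\setminus l}{1\over z_l-z_r}\,J_{P\setminus l}\big|_{a_r\to[a_r,a_l]}.\end{equation}
Thus $J_P$ is a Lie polynomial and $K^{ij}_P$ makes sense in $\CF(P)$. It obeys the same recursion (\ref{ward}) for $l\ne i,j$, starting from $a_ia_j$.

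\begin{lemma}\label{correlators} We have
\[ \delta K^{ij}_P=(z_j-z_i)J_P,\qquad\extd J_P=\sum_{\{P',P''\}}c(P',P'')J_{P'}J_{P''}.\]
The sum is over unordered partitions of $P$ into two nonempty sets, and $c(P',P'')=\sum_{i\in P',j\in P''}s_{ij}/(z_j-z_i)$.
\end{lemma}
\proof The two sides of the first identity obey (\ref{ward}) for $l\ne i,j$, and both equal $[a_i,a_j]$ for $P=\{i,j\}$.

We prove the second by induction on $|P|$. As functions of $z_j$, both sides vanish at infinity and have simple poles, so it is enough to compare residues at $z_j=z_i$. Write $J_{P\setminus j}=u(a_i)$, where $u$ is a combination of products of the operators $\ad_{a_l}$. By (\ref{ward}) and (\ref{dbracket}), the residue on the left is
\[ (\extd J_{P\setminus j})\big|_{a_i\to[a_i,a_j]}+s_{ij}\,u(a_ia_j).\]
On the right, the partitions that keep $i,j$ together give the first term, by induction. The others give $s_{ij}K^{ij}_P$ at $z_j=z_i$. At that point, the terms $r=i$ and $r=j$ in the recursion for $K^{ij}$ combine into the substitution $a_ia_j\to-\ad_{a_l}(a_ia_j)$. The recursion is then the one that builds $u$, so $K^{ij}_P=u(a_ia_j)$ there. \endproof

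We also need the undeformed recursion. For a word $w$ in distinct letters, set $\Psi^0_i=a_i$ and
\[ I^0_w=\sum_{w=w'w''}\Psi^0_{w'}\Psi^0_{w''},\qquad\Psi^0_w=\delta I^0_w/s_w.\]
By induction, using associativity and Lemma~\ref{universal}(3), $\extd I^0_w=0$ and $\extd\Psi^0_w=I^0_w$. We abbreviate the word $1,\sigma2,\dots,\sigma(n-1)$ to $1\sigma$.

\begin{lemma}\label{basis} Work over any field containing $\Q(s)$.

(1) We have
\[ J_{[n-1]}=\sum_\sigma\Big(\prod_{k=2}^{n-1}\sum_{j<k}{s_{\sigma j,\sigma k}\over z_{\sigma k}-z_{\sigma j}}\Big)\Psi^0_{1\sigma}.\]

(2) A closed element of $\bigoplus\CL(P)\CL(P^c)$, where $1\in P$ and $n\in P^c=[n]\setminus P$, is determined by its component in $\CL([n-1])a_n$.
\end{lemma}
\proof (1) For $X\in\CL(P)$ and $j\ne1$, let $(\extd_jX)a_j$ be the component of $\extd X$ in $\CL(P\setminus j)a_j$. If $w$ begins with 1, then $\extd_j\Psi^0_w$ is $\Psi^0_{w\setminus j}$ when $j$ is the last letter of $w$, and is zero otherwise. Hence the functionals $\extd_{\sigma2}\cdots\extd_{\sigma(n-1)}$ are dual to the $\Psi^0_{1\sigma}$. The latter form a basis, since $\CL([n-1])$ has dimension $(n-2)!$. By Lemma~\ref{correlators}, $\extd_jJ_P=c(P\setminus j,\{j\})J_{P\setminus j}$, which gives the stated coefficients.

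(2) Suppose that $Y\ne0$ is closed, and choose a nonzero component $Y_P$ with $|P^c|$ minimal. Consider the terms of $\extd Y$ in which the factor containing $a_1$ has exactly the letters $P$. By minimality they all come from applying $\extd$ to the second factor of $Y_P$, so $(1\tens\extd)Y_P=0$. Applying $1\tens\delta$ gives $s_{P^c}Y_P=0$, which forces $P^c=\{n\}$. \endproof

\subsection{Disc integrals}

\begin{definition}\label{disc} For $n\ge2$ let
\[ I_n(a_1,\dots,a_n)=\ap^{n-2}\int\prod_{i<j}(z_j-z_i)^{\ap s_{ij}}\,K^{1n}_{[n]}\,\extd z.\]
For an interval $P$ with $|P|\ge2$ we write $I_P=I_{|P|}(a_P)$ and $\Psi_P=\delta I_P/s_P$, and we put $\Psi_i=a_i$.
\end{definition}

Thus $I_2=a_1a_2$. The integral does not involve $s_{1n}$, and the $s_R$ for channels $R$ are linear coordinates on the space of the remaining $s_{ij}$. In analytic statements we set $\ap=1$, since it can be restored by homogeneity.

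\begin{proposition}\label{integrals} (1) $I_n$ converges when all ${\rm Re}\,s_R>0$, and $(\prod_Rs_R)I_n$ continues holomorphically to ${\rm Re}\,s_R>-1$.

(2) The residue of $I_n$ on $s_R=0$ is $I_{n-|R|+1}(a_1,\dots,\delta I_R,\dots,a_n)$.

(3) $\extd I_n=0$, and hence $\extd\Psi_P=I_P$.

(4) $I_n=\sum_\sigma F^\sigma I^0_{1\sigma n}$.
\end{proposition}
\proof Write $K=K^{1n}_{[n]}$ and $W=\prod(z_j-z_i)^{s_{ij}}$. Let the points of a channel $R$ collide as $z_r=z_*+tw_r$, where the first and last $w_r$ are 0 and 1. If $n\in R$, use $z_r=1+t(w_r-1)$ instead. When $P$ meets $R$, at most $|P\cap R|-1$ denominators in a term of $J_P$ are of order $t$. Equality holds just when the indices in $P\cap R$ are adjacent in the ordering. Hence the terms of $K$ that divide $R$ between the two factors are $O(t^{2-|R|})$, and
\begin{equation}\label{collide} K=t^{1-|R|}\Big(K_{[n]/R}\big|_{a_*\to J_R(w)}+O(t)\Big),\end{equation}
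where $[n]/R$ has $R$ replaced by one index $*$. The measure contributes $t^{|R|-2}\extd t$. The factor $W$ is $t^{s_R}(1+O(t))$ times the corresponding factors for $R$ and for $[n]/R$.

(1) The closure of the domain in the real moduli space of stable rational curves with $n+1$ marked points is the associahedron, a compact manifold with corners whose facets are labelled by channels; see \cite{BD}. In local equations $t_R$ for the facets, $z_j-z_i$ is a unit times $\prod_{R\ni i,j}t_R$. By (\ref{collide}), $K\extd z$ has at most simple poles on the facets. After a partition of unity, the integrand is therefore $\prod t_R^{s_R-1}$ times a smooth function of compact support which is entire in $s$. One integration by parts in each $t_R$ gives the claim.

(2) Keep the other channel variables in the domain of convergence. The residue is then the integral over the facet of the coefficient of $t^{s_R-1}$, which we read off from (\ref{collide}). By Lemma~\ref{correlators}, the integral over $w$ turns $J_R(w)$ into $\delta I_R$.

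(3) By Lemma~\ref{correlators},
\[ W\extd K=\sum W\,c(P\cup P',T)\,J_PJ_TJ_{P'}=\sum\ \sum_{j\in T}{\partial\over\partial z_j}\big(WJ_PJ_TJ_{P'}\big).\]
The outer sums are over partitions $[n]=P\sqcup T\sqcup P'$ with $1\in P$, $n\in P'$ and $T\ne\emptyset$, and we used the translation invariance of $J_T$. When all ${\rm Re}\,s_{ij}$ are large there are no boundary terms, so the integral vanishes. The general case follows by continuation, and the second claim by Lemma~\ref{universal}(3).

(4) Both sides are closed and lie in the space of Lemma~\ref{basis}(2). Their components in $\CL([n-1])a_n$ agree by Lemma~\ref{basis}(1). \endproof

\subsection{Local vertices}

We define $m_n\in\CF([n])$, at first with meromorphic coefficients, by
\begin{equation}\label{defm} I_n=m(\Psi)_{[n]}=m_n(a_1,\dots,a_n)+\sum_{2\le k<n}\ \sum_{[n]=P_1\cdots P_k}m_k(\Psi_{P_1},\dots,\Psi_{P_k}).\end{equation}
Solving this gives a closed formula. The vertex $m_n$ is the sum over planar rooted trees with $n$ leaves, and at least two inputs at each node, of the composite with $I_k$ at the root and $-\delta I_k/s_{[k]}$ at every other node, $k$ being the number of inputs of the node.

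\begin{theorem}\label{vertices} The $m_n$ form an $A_\infty$-structure with $m_2=a_1a_2$. Each $m_n$ is $\ap^{n-2}$ times a power series in the $\ap s_{ij}$, with no poles, and its terms of order $\ap^k$ have coefficients in $Z_k$.
\end{theorem}
\proof By Proposition~\ref{integrals}(3) we have $\extd\Psi_P=m(\Psi)_P$, and the left side of (\ref{bianchi}) vanishes. Its right side is $\Sigma_n$ plus terms involving $\Sigma_k$ with $k<n$. So $\Sigma_n=0$ by induction.

Suppose that $m_k$ is holomorphic at $s=0$ for $k<n$. By (\ref{defm}) and Proposition~\ref{integrals}(1), $(\prod_Rs_R)m_n$ is holomorphic there. Fix a channel $R$. Then $\Psi_P$ has no pole on $s_R=0$ unless $P\supseteq R$, in which case
\[ {\rm Res}_{s_R=0}\Psi_P=\Psi_{P/R}\big|_{a_*\to\delta I_R}.\]
For $P=R$ this is the definition. For larger $P$ it follows from Proposition~\ref{integrals}(2), because $s_P=s_{P/R}$ on $s_R=0$ and $\delta$ commutes with substitution of a Lie polynomial.

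The decompositions of $[n]$ that keep $R$ inside one interval are exactly the decompositions of $[n]/R$, and they all have $k<n$. Hence the residue of the double sum in (\ref{defm}) is
\[ m(\Psi)_{[n]/R}\big|_{a_*\to\delta I_R}=I_{[n]/R}\big|_{a_*\to\delta I_R}={\rm Res}_{s_R=0}I_n.\]
So $(\prod_Rs_R)m_n$ vanishes on each hyperplane $s_R=0$, and $m_n$ is holomorphic at the origin. The dependence on $\ap$ follows by homogeneity. The claim about coefficients follows from Proposition~\ref{integrals}(4), the corresponding fact for $F^\sigma$, and (\ref{defm}). \endproof

We now allow for $\delta'$. Choose a rational weight-preserving linear section $X\mapsto\hat X$ of each map $\tilde\CF([n])\to\CF([n])$, for example by choosing a basis of Lie monomials. Put $\tilde m_2=a_1a_2$ and
\begin{equation}\label{defmtilde} \tilde m_n=\hat m_n-\kappa\Big(\extd\hat m_n+\sum_{{\rm channels}\ R}\tilde m_{n-|R|+1}(a_1,\dots,\tilde m_{|R|}(a_R),\dots,a_n)\Big).\end{equation}

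\begin{proposition}\label{lift} The $\tilde m_n$ form an $A_\infty$-structure in $\tilde\CF$ which projects to the $m_n$. The terms of order $\ap^k$ have weight $2k$, have coefficients in $Z_k$, and vanish for $n>2k+2$.
\end{proposition}
\proof Suppose that this holds below arity $n$. The argument of $\kappa$ projects to $\Sigma_n=0$, so it lies in $\CN([n])$. It is closed, as the obstruction in arity $n$ always is when the lower $A_\infty$ identities hold. Then $[\extd,\kappa]=1$ gives the identity in arity $n$. The statements on weights and coefficients hold because $\kappa$ is rational and preserves weight. Finally, brackets of total weight at most $2k$ lower the degree by at most $2k$, while $\tilde m_n$ must lower it by $n-2$. \endproof

By Lemma~\ref{universal}(1), the $\tilde m_n$ act on $\Omega[[\ap]]$. At each order in $\ap$, each component of the output is a finite sum of products of derivatives of components of the inputs. We may therefore replace $C^\infty(M)$ by matrix-valued functions, or by any associative DGA with commuting derivations $\partial_\mu$, multiplying coefficients in the order of the arguments. This defines $(*)$.

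\begin{example} For $n=3$ the integral is Euler's beta integral, and
\[ m_3=\left({\Gamma(1+\ap s_{12})\Gamma(1+\ap s_{23})\over\Gamma(1+\ap s_{12}+\ap s_{23})}-1\right)\left({[a_1,a_2]a_3\over s_{12}}+{a_1[a_2,a_3]\over s_{23}}\right).\]
The whole correction of order $\ap^2$ is given by
\begin{align*} m_3&=-\zeta(2)\ap^2\big(s_{23}[a_1,a_2]a_3+s_{12}a_1[a_2,a_3]\big)+O(\ap^3),\\
m_4&=\zeta(2)\ap^2\big([a_1,a_3][a_2,a_4]-[a_1,a_2][a_3,a_4]\big)+O(\ap^3).\end{align*}
These obey (\ref{stasheff}) to this order without use of the Jacobi identity, so they need no correction in (\ref{defmtilde}). On $\Omega^1$ the bracket is (\ref{bracket}).
\end{example}

\section{The Born-Infeld equations}

We write $\CE(\Psi)=\extd\Psi-\sum_{n\ge2}\tilde m_n(\Psi,\dots,\Psi)$, so that $(*)$ is $\CE(\Psi)=0$.

\subsection{Amplitudes}

Take plane waves obeying (\ref{kin}). By the linearisation of Proposition~\ref{codiff}, each extends uniquely to a closed $\psi_i\in\Omega^1$ with $\psi_i(x_\mu)=-e_{i\mu}\exp(k_i\cdot x)$. For a channel $P$, the forms of momentum $\sum_{i\in P}k_i$ make up an acyclic complex, since $[\extd,\delta]=s_P$ on them. So by (\ref{bianchi}) there is a triangular field $\Psi$, with entries $\Psi_i=\psi_i$, for which $\CE(\Psi)$ vanishes outside the corner. The corner entry is closed, and we denote its cohomology class by $\langle\psi_1,\dots,\psi_n\rangle$.

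This class does not depend on $\Psi$. Indeed, by acyclicity and induction on $|P|$, any two choices are the endpoints of a triangular field with values in $\Omega[t,\extd t]$ which has the constant entries $\psi_i$ and solves the equation outside the corner. The corner entry of its $\CE$ is closed, so the values at $t=0,1$ are cohomologous.

Formula (\ref{current}) gives $j_\nu(\extd b)=\Box b(x_\nu)-\partial_\nu\partial^\mu b(x_\mu)$ for $b\in\Omega^1$. Hence $e^\nu_{n+1}j_\nu$ is well defined on the class, and its value is the amplitude of $(*)$. At $\ap=0$ we write $\langle\cdots\rangle_0$ and obtain the Yang-Mills amplitude, up to a fixed overall sign.

\begin{theorem}\label{amplitudes} For all $n\ge2$,
\[ \langle\psi_1,\dots,\psi_n\rangle=\sum_\sigma F^\sigma\langle\psi_1,\psi_{\sigma2},\dots,\psi_{\sigma(n-1)},\psi_n\rangle_0.\]
Hence the tree amplitudes of $(*)$ are the superstring amplitudes (\ref{mss}).
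\end{theorem}
\proof We work in $\tilde\CF$ with coefficients in $\R[s][1/s_P][[\ap]]$, where $P$ runs over subsets with $1<|P|<n$. For proper intervals $P$ we construct lifts $\tilde\Psi_P$ of the elements $\Psi_P$ of Definition~\ref{disc} such that $\extd\tilde\Psi_P=\tilde I_P$, where $\tilde I_P=\tilde m(\tilde\Psi)_P$. Start with $\tilde\Psi_i=a_i$. Given the lifts for shorter intervals, $\tilde I_P$ is closed by (\ref{bianchi}) and projects to $I_P$ by (\ref{defm}). So we can take
\[ \tilde\Psi_P=\hat\Psi_P+\kappa(\tilde I_P-\extd\hat\Psi_P).\]
This also gives a closed lift $\tilde I_{[n]}$ of $I_n$. The same construction for the undeformed product gives closed lifts $\tilde I^0_{1\sigma n}$ of the $I^0_{1\sigma n}$. By Proposition~\ref{integrals}(4),
\[ Y=\tilde I_{[n]}-\sum_\sigma F^\sigma\tilde I^0_{1\sigma n}\]
is a closed element of $\CN([n])$, so $Y=\extd\kappa Y$.

We have not inverted $s_{[n]}$, so all of these expressions can be evaluated on $a_i=\psi_i$. The $\tilde\Psi_P$, with zero in the corner, become a triangular field of the required kind, and $-\tilde I_{[n]}$ represents $\langle\psi_1,\dots,\psi_n\rangle$. The same holds for the undeformed classes, and $Y$ becomes exact. \endproof

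\subsection{Conserved currents}

For a covariant polynomial $L$, let $E_\mu(L)$ be the Euler-Lagrange derivative of $\int\tr L$ with respect to $A^\mu$. It is again a covariant polynomial, and $\nabla^\mu E_\mu(L)=0$, where $\nabla_\mu=\partial_\mu+[A_\mu,\ ]$. By (Y1) it defines a class in $H^2(\cg,U\ct)=H_1(\cg,U\ct)$, for the adjoint action on $U\ct$.

\begin{lemma}\label{lagrangian} For $k\ge1$, every class in $H^2(\cg,U\ct)$ whose current has weight $2k+3$ is represented by $E_\mu(L)$ for some $L$ of weight $2k+4$.
\end{lemma}
\proof We first show that $H^1(\cg,U\ct)$ has no classes that raise weight by $r\ge2$. A cocycle $x_\mu\mapsto b_\mu\in U\ct$ defines a derivation of $U\cg$, so by (Y3) $b_\mu=[x_\mu,u]$ with $u\in U\cg$ of weight $r$. Let $\pi_\nu$ be the derivation of $U\cg$ with $\pi_\nu x_\mu=\eta_{\nu\mu}$. By the Poincar\'e-Birkhoff-Witt theorem, the common kernel of the $\pi_\nu$ is $U\ct$. Now $[x_\mu,\pi_\nu u]=\pi_\nu b_\mu=0$, so $\pi_\nu u$ is central of positive weight and vanishes by (Y3). Thus $u\in U\ct$, as required.

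From now on we consider only homology of weight $2k+4$. By the above and (Y1), $H_p(\cg,U\ct)=0$ for all even $p\ge2$. By (Y2), $U\ct$ is a free associative algebra, and $H_*(\ct,U\ct)$ is its Hochschild homology. This is $\R\oplus C$ in degree 0, where $C$ is spanned by nonempty cyclic words. It vanishes above degree 1, and the map
\begin{equation}\label{connes} C\to H_1(\ct,U\ct),\qquad y_1\cdots y_m\mapsto\sum_iy_i\tens y_{i+1}\cdots y_my_1\cdots y_{i-1},\quad y_i\in\ct,\end{equation}
is an isomorphism of $V$-modules. The Hochschild-Serre spectral sequence therefore has two rows and gives exact sequences
\[ H_{p+2}(V,\R\oplus C)\to H_p(V,C)\to H_{p+1}(\cg,U\ct)\to H_{p+1}(V,\R\oplus C).\]
For odd $p$ the third term vanishes, and $H_p(V,\R)=\Lambda^pV$ does not contribute because it has odd weight. Descending induction from $p>D$ shows that $H_p(V,\R\oplus C)=0$ for all odd $p$. The case $p=0$ now says that every class in $H_1(\cg,U\ct)$ is the image under (\ref{connes}) of some $L\in C$.

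To write this cycle as $x^\mu\tens j_\mu$, we repeatedly use that $[y,w]\tens u$ is homologous to $y\tens[w,u]-w\tens[y,u]$. If $y\tens u$ is read as the trace of $u$ times the variation of $y$, then (\ref{connes}) is the variation of $\int\tr L$ and this rule is integration by parts. Hence $j_\mu=E_\mu(L)$. \endproof

\subsection{The action}

Let $\CB$ be the free associative algebra on $c,A_\mu,A^*_\mu,c^*$ and all their partial derivatives. These generators have ghost numbers $1,0,-1,-2$ and weights $0,1,3,4$, and $\partial_\mu$ has weight 1. A covariant Lagrangian $L$ defines the BV differential $Q$, which commutes with $\partial_\mu$ and is given by
\[ Qc=-c^2,\quad QA_\mu=\nabla_\mu c,\quad QA^*_\mu=E_\mu(L)-[c,A^*_\mu],\quad Qc^*=\nabla^\mu A^*_\mu-[c,c^*].\]
Let $Q_0$ be the differential for $L_0=-{1\over4}F^{\mu\nu}F_{\mu\nu}$, for which $E_\nu=\nabla^\mu F_{\mu\nu}$, and let $Q_c=Q_0+[c,\ ]$.

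Movshev and Schwarz \cite[Sec.~1.1]{MS} show that the quotient of $(\CB,Q_0)$ by the ideal of the undifferentiated $c$ has cohomology $U\ct$, represented by covariant polynomials. Now $(\CB,Q_c)$ is the free product of a copy of this quotient with $\R[c]$, where $Q_cc=c^2$, and the latter has only the scalars as cohomology. Hence
\begin{equation}\label{brst} H(\CB,Q_c)=U\ct,\quad\hbox{in ghost number }0.\end{equation}

\begin{theorem}\label{action} There are Lorentz-invariant covariant polynomials $L_k$, of weight $2k+4$ and with coefficients in $Z_k$, such that the action
\[ S=\int\tr\Big(-{1\over4}F^{\mu\nu}F_{\mu\nu}+\sum_{k\ge2}\ap^kL_k\Big)\]
has the following properties, for matrices of any size.

(1) There is a map $A\mapsto\Psi(A)$, given in each component and at each order in $\ap$ by noncommutative differential polynomials, which is a bijection from formal solutions of the Euler-Lagrange equations of $S$ to formal solutions of $(*)$.

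(2) The tree amplitudes of $S$ are the superstring amplitudes (\ref{mss}).
\end{theorem}
\proof We construct $S$ together with an element $\Theta=\sum\ap^k\Theta_k$ of total degree 1 in $\Hom(\Lambda\cg,\CB)[[\ap]]$, where $\Theta_k$ raises weight by $2k$, such that
\begin{equation}\label{master} Q\Theta+\CE(\Theta)=0.\end{equation}
Each step solves a linear equation whose linear part is rational and $O(\eta)$-equivariant. Since the group is reductive, we can take the solution to be invariant and, at order $\ap^k$, to have coefficients in $Z_k$.

For $k=0$, put $\Theta_0(1)=-c$ and $\Theta_0(x_\mu)=-A_\mu$, and for $y\in\ct$ let $-\Theta_0(y)$ be a covariant polynomial representing $y$. Then (\ref{master}) holds on $\Lambda^0\cg$ and $\Lambda^1\cg$. On $\Lambda^p\cg$, $p\ge2$, it prescribes $Q_c\Theta_0$ in terms of components of lower exterior degree. The prescribed value is $Q_c$-closed, by the equations already solved, and has ghost number $2-p$. For $p=2$ it is a covariant polynomial that vanishes in $U\ct$. So it is always exact by (\ref{brst}), and $\Theta_0$ exists. By weight, and because the value prescribed on $x^\mu\wedge F_{\mu\nu}$ is $\pm\nabla^\mu F_{\mu\nu}$, we have
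\begin{equation}\label{lowest} \Theta_0(x_\mu\wedge x_\nu)=0,\qquad\Theta_0(x^\mu\wedge F_{\mu\nu})=\pm A^*_\nu.\end{equation}

Now let $k\ge1$ and suppose that the left side of (\ref{master}) is $\ap^kO_k$ modulo $\ap^{k+1}$. The $A_\infty$ identities and $Q^2=0$ imply that $O_k$ is a cocycle of degree 2 for $Q_0+\extd-[\Theta_0,\ ]$. The filtration of this complex by exterior degree is complete. By (\ref{brst}), the first page of its spectral sequence is the single row $\Hom(\Lambda\cg,U\ct)$ with the Chevalley-Eilenberg differential. So the cohomology is $H^*(\cg,U\ct)$, and the class of $O_k$ has a current of weight $2k+3$.

Adding $\ap^kL_k$ to the Lagrangian changes $O_k$ by $Q'\Theta_0$, where $Q'$ is the derivation that sends $A^*_\mu$ to $E_\mu(L_k)$ and kills the other generators. By (\ref{lowest}) and (\ref{current}), this changes the current by $\pm E_\mu(L_k)$. Lemma~\ref{lagrangian} lets us choose $L_k$ so that $O_k$ becomes exact, and we then choose $\Theta_k$ to cancel it. This solves (\ref{master}), and $L_1=0$ since $Z_1=0$.

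Let $\Psi(A)$ be $\Theta$ with $c,A^*,c^*$ set to zero, and let $E(A)$ be the Euler-Lagrange derivative of $S$. Setting the same variables to zero in (\ref{master}) gives
\begin{equation}\label{compare} \CE(\Psi(A))=\Xi(A,E(A)),\qquad j_\nu(\Xi(A,E))=\pm E_\nu+O(\ap),\end{equation}
where $\Xi$ is local and linear in $E$ and its derivatives. The second formula is (\ref{lowest}).

(1) By (\ref{compare}), solutions go to solutions. Since $\Psi(A)(x_\mu)=-A_\mu+O(\ap)$, any solution $\Psi$ of $(*)$ has the same values on the $x_\mu$ as $\Psi(A)$ for a unique $A$. Suppose that $E(A)$ and $\Psi(A)-\Psi$ vanish modulo $\ap^k$, as they do for $k=1$ by Proposition~\ref{codiff}. Let $E'$ and $b$ be their coefficients of $\ap^k$. By (\ref{compare}), the current of the coboundary $\extd b-[\Psi,b]$, taken at $\ap=0$, is $\pm E'$. The current of a coboundary depends only on the $b(x_\mu)$, which vanish, so $E'=0$. Then $b$ is a 1-cocycle vanishing on the generators, so $b=0$. By induction, $E(A)=0$ and $\Psi=\Psi(A)$.

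(2) Let $A$ be a triangular field with $E(A)$ supported in the corner. By Lorentz invariance, the corrections to $\Psi(A)(x_\mu)$ that are linear in $A$ are combinations of $\Box^kA_\mu$ and $\Box^{k-1}\partial_\mu\partial^\nu A_\nu$ with $k\ge1$. These vanish on the given plane waves, so $\Psi(A)$ is a triangular field with entries $\psi_i$. By (\ref{compare}) it solves $(*)$ outside the corner, so it computes $\langle\psi_1,\dots,\psi_n\rangle$.

A matrix supported in the corner annihilates strictly upper triangular matrices on both sides, so only the part of $\Xi$ independent of $A$ contributes. The corrections to $\pm E_\nu$ in (\ref{compare}) are then combinations of $\Box^kE_\nu$ and $\Box^{k-1}\partial_\nu\partial^\mu E_\mu$ with $k\ge1$. These vanish on contraction with $e_{n+1}$, because $s_{[n]}=0$. Hence the amplitudes of $S$ are those of $(*)$, with the same overall sign as at $\ap=0$, and Theorem~\ref{amplitudes} gives (\ref{mss}). \endproof

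\begin{remark} Only Proposition~\ref{codiff} is needed for the $\tilde m_n$ to act. They therefore deform any graded-commutative DGA on flat space that has translation-invariant operators $\delta,\delta'$ with the orders and relations stated there, and Theorem~\ref{amplitudes} holds for the corresponding cohomology classes with the same proof. When $\delta'=0$ one can use the $m_n$ directly. To include the gluinos one would look for an analogue of Lemma~\ref{cobracket} for the super Yang-Mills Lie algebra of \cite{MS}, which we have not attempted here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alm} J. Alm, A universal $A_\infty$ structure on Batalin-Vilkovisky algebras with multiple zeta value coefficients, Int. Math. Res. Not. (2016) 7414--7470.

\bibitem{BM} L.A. Barreiro and R. Medina, 5-field terms in the open superstring effective action, JHEP 03 (2005) 055.

\bibitem{BG} F.A. Berends and W.T. Giele, Recursive calculations for processes with $n$ gluons, Nucl. Phys. B 306 (1988) 759--808.

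\bibitem{BCDH} R. Bonezzi, C. Chiaffrino, F. D\'iaz-Jaramillo and O. Hohm, Gauge invariant double copy of Yang-Mills theory: the quartic theory, arXiv:2212.04513.

\bibitem{BCHK} R. Bonezzi, C. Chiaffrino, O. Hohm and M.F. Kallimani, Off-shell color-kinematics duality for self-dual Yang-Mills theory, arXiv:2612.06426.

\bibitem{BSST} J. Broedel, O. Schlotterer, S. Stieberger and T. Terasoma, All order $\alpha'$-expansion of superstring trees from the Drinfeld associator, Phys. Rev. D 89 (2014) 066014.

\bibitem{BD} F. Brown and C. Dupont, Single-valued integration and superstring amplitudes in genus zero, Commun. Math. Phys. 382 (2021) 815--874.

\bibitem{CLWY} C.-M. Chang, Y.-H. Lin, Y. Wang and X. Yin, Deformations with maximal supersymmetries part 2: off-shell formulation, JHEP 04 (2016) 171.

\bibitem{CDV} A. Connes and M. Dubois-Violette, Yang-Mills algebra, Lett. Math. Phys. 61 (2002) 149--158.

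\bibitem{FT} E.S. Fradkin and A.A. Tseytlin, Non-linear electrodynamics from quantized strings, Phys. Lett. B 163 (1985) 123--130.

\bibitem{FMM} H. Frost, C.R. Mafra and L. Mason, A Lie bracket for the momentum kernel, Commun. Math. Phys. 402 (2023) 1307--1343.

\bibitem{GK} V. Ginzburg and M. Kapranov, Koszul duality for operads, Duke Math. J. 76 (1994) 203--272.

\bibitem{HT} A. Hashimoto and W. Taylor, Fluctuation spectra of tilted and intersecting D-branes from the Born-Infeld action, Nucl. Phys. B 503 (1997) 193--219.

\bibitem{HS} E. Herscovich and A. Solotar, Hochschild and cyclic homology of Yang-Mills algebras, J. reine angew. Math. 665 (2012) 73--156.

\bibitem{KS} P. Koerber and A. Sevrin, The non-abelian D-brane effective action through order $\alpha'^4$, JHEP 10 (2002) 046.

\bibitem{Kra} O. Kravchenko, Deformations of Batalin-Vilkovisky algebras, Banach Center Publ. 51 (2000) 131--139.

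\bibitem{MaSch} C.R. Mafra and O. Schlotterer, Non-abelian Z-theory: Berends-Giele recursion for the $\alpha'$-expansion of disk integrals, JHEP 01 (2017) 031.

\bibitem{MSS} C.R. Mafra, O. Schlotterer and S. Stieberger, Complete $N$-point superstring disk amplitude I, II, Nucl. Phys. B 873 (2013) 419--460 and 461--513.

\bibitem{Ma} S. Majid, Reconstruction and quantization of Riemannian structures, arXiv preprint (2013); J. Math. Phys. 61 (2020) 022501.

\bibitem{MS} M. Movshev and A. Schwarz, Algebraic structure of Yang-Mills theory, arXiv:hep-th/0404183.

\bibitem{MS2} M. Movshev and A. Schwarz, Supersymmetric deformations of maximally supersymmetric gauge theories, JHEP 09 (2012) 136.

\bibitem{Rei} M. Reiterer, A homotopy BV algebra for Yang-Mills and color-kinematics, arXiv:1912.03110.

\bibitem{SV} V. Schechtman and A. Varchenko, Arrangements of hyperplanes and Lie algebra homology, Invent. Math. 106 (1991) 139--194.

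\bibitem{Sen} A. Sen, Wilsonian effective action of superstring theory, JHEP 01 (2017) 108.

\bibitem{Ter} T. Terasoma, Selberg integrals and multiple zeta values, Compositio Math. 133 (2002) 1--24.

\bibitem{Tse} A.A. Tseytlin, On non-abelian generalisation of the Born-Infeld action in string theory, Nucl. Phys. B 501 (1997) 41--52.

\end{thebibliography}

\end{document}
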